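\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vp}{\varphi}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Complete graphs minimize the number of cycles\\ in every residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi and Sieniawski proved that a graph with no proper $k$-coloring has at least as many cycles of length $0$ modulo $k$ as $K_{k+1}$. For all sufficiently large $k$ we strengthen this in three ways. The hypothesis can be weakened to minimum degree at least $k$. Under the original hypothesis, the conclusion holds for every residue and every modulus $m\le k$. If $K_{k+1}$ is excluded, the bound improves by a sharp factor $(1/6+o(1))k^2$. For every $k\ge3$ we also show that $K_{k+1}$ is the only critical graph attaining the bound of Choi and Sieniawski.
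\end{abstract}

\section{Introduction}

Graphs are finite and simple. Let $c_\ell(G)$ be the number of $\ell$-cycles of $G$, and let $N_{m,r}(G)$ be the number of cycles of length $r$ modulo $m$. For $k\ge3$ put
\[
M_k=N_{k,0}(K_{k+1})=\frac{(k+1)!}{2k}.
\]
A graph is \emph{$q$-critical} if it has chromatic number $q$ and all its proper subgraphs are $(q-1)$-colorable.

\paragraph{Previous results.}
Brewster, McGuinness, Moore and Noel \cite{BMMN} conjectured that $\chi(G)>k$ implies $N_{k,0}(G)\ge M_k$. Choi and Sieniawski \cite{CS} proved this for all $k\ge3$. Earlier, Kim and Picollelli \cite{KP} settled $k=3$ and showed that $K_4$ is the only extremal $4$-critical graph. They also proved $N_{m,0}(G)\ge N_{m,0}(K_{k+1})$ for $(k+1)$-critical graphs with a vertex of degree $k$, when $m\le k$ and $m\nmid k+1$. Moore and West \cite{MW} proved that $\chi(G)>k$ implies $N_{k,1}(G)\ge N_{k,1}(K_{k+1})$. For the residues $3,\dots,k-1$, the existence of a cycle is due to Chen, Ma and Zang \cite{CMZ}.

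Under the weaker hypothesis $\delta(G)\ge k$, the existence of one cycle of length $0$ modulo $k$ is Dean's conjecture. Luo, Ma and Zhao \cite{LMZ} proved it for $k\ge6$.

Choi and Sieniawski ask whether $K_{k+1}$ minimizes $N_{k,r}$ for every $r$, and whether it is the only extremal critical graph for $r=0$ \cite[Questions 7 and 8]{CS}.

\paragraph{New results.}
We answer the second question completely.

\begin{theorem}\label{thm:unique}
For every $k\ge3$, every $(k+1)$-critical graph $G\ne K_{k+1}$ has $N_{k,0}(G)>M_k$.
\end{theorem}

For large $k$ we answer the first question, for all moduli up to $k$ at once.

\begin{theorem}\label{thm:all}
Let $k$ be sufficiently large, let $1\le m\le k$, and let $r$ be any integer. If $\chi(G)>k$, then $N_{m,r}(G)\ge N_{m,r}(K_{k+1})$. The inequality is strict for every $(k+1)$-critical $G\ne K_{k+1}$.
\end{theorem}

A graph with $\chi(G)>k$ has a subgraph of minimum degree at least $k$. So the next theorem, a sharp counting form of Dean's conjecture, contains the theorem of \cite{CS} for large $k$.

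\begin{theorem}\label{thm:degree}
\textup{(a)} For all sufficiently large $k$, every graph with $\delta(G)\ge k$ has $N_{k,0}(G)\ge M_k$, with equality only for $G=K_{k+1}$.

\textup{(b)} Fix $j\ge2$. If $G$ is $2$-connected, has $\delta(G)\ge k$ and has at least $k+j$ vertices, then $N_{k,0}(G)=\Omega_j(k^{j-1}M_k)$ as $k\to\infty$.
\end{theorem}

The graph $K_{k+j}$ shows that the order of magnitude in (b) is best possible. Below, $\vee$ denotes the join.

\begin{corollary}\label{cor:second}
For all sufficiently large $k$, every $K_{k+1}$-free graph with $\chi(G)>k$ satisfies
\[
N_{k,0}(G)\ge N_{k,0}(K_{k-2}\vee C_5)=(1/6+o(1))k^2M_k .
\]
\end{corollary}

Minimum degree cannot replace chromatic number in Theorem~\ref{thm:all}. For even $k$, the graph $K_{k+2}$ minus a perfect matching has $N_{k,3}=k(k^2-4)/6<\binom{k+1}3$. We do not compute the threshold on $k$, and we do not settle Theorems~\ref{thm:all} and~\ref{thm:degree}(a) for small $k$.

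Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}. The remaining sections are independent of it and of \cite{CS}. They show that the relevant $2$-connected graphs with more than about $1.01k$ vertices have exponentially more cycles than needed, and then count directly in smaller graphs. The division into sparse and dense cases is in the spirit of the work of Kim, Liu, Sharifzadeh and Staden \cite{KLSS} on Hamiltonian subsets.

\section{The equality case for every $k$}\label{sec:unique}

Suppose that $\chi(G)>k$ and that $G-w$ is properly $k$-colored. For each of the $k!$ orders $\pi$ of the colors, order the vertices by color according to $\pi$, with $w$ last. An $ak$-cycle is \emph{good} for $\pi$ if it has a traversal with at most $a$ backward edges. We use two facts from \cite[Lemmas 5 and 6]{CS}: every $\pi$ has at least $k+1$ good cycles, and every cycle is good for at most $2k$ orders. Together they give $N_{k,0}(G)\ge M_k$. We also use the color-shifting digraphs of \cite{BMMN,MW,KP}.

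\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The case $k=3$ is in \cite{KP}. Let $k\ge4$, and suppose that $G\ne K_{k+1}$ is $(k+1)$-critical with $N_{k,0}(G)=M_k$. Then $G$ has at least $k+2$ vertices. For every $w$ and every $k$-coloring of $G-w$, each cycle of length divisible by $k$ is good for exactly $2k$ orders. This has two consequences.
\begin{itemize}
\item[(A)] Every cycle of length divisible by $k$ has length $k$.
\item[(B)] In every $k$-coloring of any $G-w$, the vertices other than $w$ of any $k$-cycle have distinct colors.
\end{itemize}
For (A), suppose $wu_1\dots u_{ak-1}$ is a cycle with $a\ge2$. If this traversal is good, then $u_1\dots u_{ak-1}$ splits into at most $a$ runs of increasing colors, each with at most $k$ vertices. So the first $k$ or the last $k$ of these vertices list the colors in the order $\pi$. The cycle is therefore good for at most $4<2k$ orders, a contradiction. For (B), a good $k$-cycle has only one backward edge, so its colors form one strictly increasing run.

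Fix a vertex $v$, a neighbor $x$, and a $k$-coloring $\vp$ of $G-vx$. We may assume $\vp(v)=\vp(x)=0$, and then $x$ is the only neighbor of $v$ of color $0$. For a cyclic permutation $\sigma$ of the $k$ colors, let $D_\sigma$ have an arc $ab$ whenever $ab\in E(G)$ and $\vp(b)=\sigma(\vp(a))$. By (A), all its directed cycles have length $k$.

Let $w\in\{v,x\}$, and let $R$ be the set reachable from some vertex in $D_\sigma-w$. Applying $\sigma$ to the colors on $R$ gives another proper coloring of $G-w$. Suppose a $k$-cycle $C$ of $G-w$ meets $R$. By (B), applied to both colorings, the set of colors on $C\cap R$ is $\sigma$-invariant, so $V(C)\subseteq R$. Hence every $k$-cycle of $G-w$ lies in one strong component of $D_\sigma-w$. It follows that these strong components do not depend on $\sigma$. Let $U$ be the strong component of $x$ in $D_\sigma-v$.

\step{Claim: $U$ contains a neighbor of $v$ of every color.}
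Fix $\sigma$. In $D_\sigma-v$ there is a path from $x$ to a neighbor of $v$ of color $\sigma^{-1}(0)$, since otherwise shifting the set reachable from $x$ frees color $0$ for $v$. Using $\sigma^{-1}$, we also get a path to $x$ from a neighbor of $v$ of color $\sigma(0)$. Follow the latter path until it first meets the former, which happens in $U$, and then follow the former. Call the resulting path $P$. Together with $v$ it forms a directed cycle of $D_\sigma$. This cycle has length $k$, so it avoids $x$. As $\sigma(0)$ is an arbitrary nonzero color, it suffices to show that $V(P)\subseteq U$.

Otherwise $P$ has an edge $uy$ with $u\notin U$ and $y\in U$. Choose a cyclic permutation $\tau$ in which $0,\vp(u),\vp(y)$ are consecutive in this order. The vertices $u,y$ lie on a $k$-cycle of $G-x$, so the arc $uy$ lies on a directed $k$-cycle $C$ of $D_\tau-x$. This cycle contains $v$, since otherwise $u\in U$. Thus $C$ begins $vuy$, and $uv\in E(G)$.

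Now choose a cyclic permutation $\rho$ with $\rho^{k-3}(\vp(y))=0$. If $k\ge5$, require also $\rho(\vp(y))=\vp(u)$. A directed $y$--$x$ path in $D_\rho[U]$, together with $xvuy$, forms a cycle of length divisible by $k$, hence a $k$-cycle. If $k\ge5$, it has two vertices of color $\vp(u)$, contradicting (B).

If $k=4$, we obtain $xy\in E(G)$. Write $C=vuyu'$. Then $u,u',x$ are common neighbors of $v$ and $y$, so any two of these five vertices lie on a common $4$-cycle. Deleting a sixth vertex and $4$-coloring the rest contradicts (B). This proves the claim.

\medskip
Choose $u_i\in U\cap N(v)$ of color $i$ for each $i$. For each $i<j$ and each of the $(k-2)!$ cyclic permutations with $\sigma^{k-2}(i)=j$, take a directed $u_i$--$u_j$ path in $D_\sigma[U]$. With $v$ it forms a $k$-cycle, which determines $i,j$ and $\sigma$. So $v$ lies on at least $\binom k2(k-2)!=k!/2$ cycles of length $k$. Since $v$ was arbitrary, $c_k(G)\ge(k+2)k!/(2k)>M_k$, a contradiction.
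\end{proof}

\section{Tools}

From now on $k$ is large, and all asymptotic estimates are uniform in the graphs, moduli and residues considered. Write $|G|=|V(G)|$ and $(n)_s=n(n-1)\cdots(n-s+1)$. Put
\[
d=k^{0.999},\qquad b=k^{0.998},\qquad g=\lceil k^{0.85}\rceil .
\]
Note that $k^{O(d)}=e^{o(k)}$.

A graph of average degree at least $2a$ has a subgraph of minimum degree at least $a$, and a bipartite subgraph of average degree at least $a$. A connected $n$-vertex graph of minimum degree $\delta$ has diameter at most $3n/\delta$ and contains a path on $\min(n,2\delta+1)$ vertices. Besides these standard facts we use the following results.
\begin{itemize}
\item (Mader \cite{Mader}) A graph of average degree at least $4h$ has an $h$-connected subgraph.
\item (Penev, Thomass\'e and Trotignon \cite{PTT}) If $\delta(G)\ge2h^2$, then $G$ has an $(h+1)$-connected induced subgraph $H$ in which the vertices with a neighbor outside $H$ form a proper subset of $V(H)$ of size less than $2h^2$.
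\item (Thomas and Wollan \cite{TW}) In a $10h$-connected graph, any $h$ disjoint pairs of vertices are joined by disjoint paths.
\item (Cuckler and Kahn \cite{CK}) An $n$-vertex graph of minimum degree $\delta\ge n/2$ has at least $(\delta/(e+o(1)))^n$ Hamilton cycles.
\item (Gallai \cite{Gallai}) A $q$-critical graph with connected complement has at least $2q-1$ vertices.
\end{itemize}

Let $S$ be a connected bipartite subgraph of $G$ with $|S|\ge2$. An \emph{ear} of $S$ is a path with distinct ends in $S$ and with no edge or inner vertex in $S$. It is \emph{twisted} if its union with $S$ is not bipartite.

If $G$ is $2$-connected and not bipartite, then $S$ has a twisted ear. Indeed, take an odd cycle. If it meets $S$ at least twice, it splits into ears and edges of $S$, and one of these ears is twisted. Otherwise join it to $S$ by two disjoint paths, one of them trivial if the cycle meets $S$. This gives ears of both parities with the same ends.

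\subsection*{From linear forests to paths of prescribed length}

A \emph{bead} is a $k^{0.98}$-connected graph with at most $k^{1.01}$ vertices. An \emph{$s$-forest} is a disjoint union of at most $k^{0.76}$ paths with $s$ vertices in total. Let $f_s(F)$ be the minimum number of $s$-forests in $F-R$, over all $R\subseteq V(F)$ with $|R|\le k^{0.9}$.

Suppose $F$ has a subgraph of minimum degree at least $\delta$. Building one path greedily gives
\begin{equation}\label{eq:greedy}
f_s(F)\ge\frac12\prod_{i=0}^{s-1}\bigl(\delta-k^{0.9}-\theta i\bigr),
\end{equation}
provided all factors are positive. Here $\theta=1$, and we may take $\theta=1/2$ if the subgraph is bipartite.

\begin{lemma}\label{lem:join}
Let $x\ne y$ be vertices of a bead $F$. For all $\lambda>g$ of at least one parity, $F$ has at least $f_{\lambda-g}(F)$ paths of length $\lambda$ from $x$ to $y$. If $F$ is bipartite, this holds for the common parity of its $x$--$y$ paths. If $F-\{x,y\}$ is not bipartite, it holds for both parities.

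Moreover, for $\lambda>g+1$ we have $c_\lambda(F)\ge f_{\lambda-g-1}(F)$, unless $F$ is bipartite and $\lambda$ is odd.
\end{lemma}

\begin{proof}
We reserve disjoint pieces of $F$, whose union $R$ always has at most $k^{0.9}$ vertices. Throughout, every vertex of $F$ has at least $k^{0.98}/2$ unreserved neighbors, and the unreserved graph is connected with diameter at most $6k^{0.03}$.

First reserve $x$ and $y$. If $F-\{x,y\}$ is not bipartite, reserve a shortest odd cycle $C$ in it. This cycle has length $O(k^{0.03})$.

Next take an unreserved vertex $p$ and a set $A$ of $\lfloor k^{0.98}/5\rfloor$ of its unreserved neighbors. There are $\Omega(k^{1.96})$ edges from $A$ to unreserved vertices outside $A\cup\{p\}$. They contain a subgraph of minimum degree $\Omega(k^{0.95})$, and so a path $a_0b_1a_1\dots b_ga_g$ with all $a_i\in A$. Reserve this path and $p$. This \emph{fan} contains $p$--$a_0$ paths of lengths $1,3,\dots,2g+1$.

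Finally reserve, one after another, connected sets $D_1,\dots,D_q$ with $q=\lfloor k^{0.76}\rfloor+3$, each containing a neighbor of every vertex of $F$. A random set of $O(k^{0.03}\log k)$ unreserved vertices has the latter property with positive probability. Connecting it by shortest paths gives $|D_i|\le k^{0.07}$. Thus $\sum|D_i|=o(g)$ and $|R|=O(g)$.

Let $L$ be an $s$-forest in $F-R$, where $s=\lambda-g$. List $x$, the edge $pa_0$, an edge of $C$ if $C$ exists, the paths of $L$, and $y$. Join consecutive items through distinct sets $D_i$. Always use $D_1$ first and $D_q$ last, with fixed neighbors of $x$ and $y$. This gives an $x$--$y$ path of length $s+o(g)$.

If $C$ exists, we can change the parity of this length by going the other way around $C$. Otherwise $F-\{x,y\}$ is bipartite, and the parity depends neither on $L$ nor on $s$. When the parity is that of $\lambda$, the fan lengthens the path to exactly $\lambda$. Deleting $R$ recovers $L$, so different forests give different paths.

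For the last assertion, take $xy$ to be an edge. If $F$ is not bipartite, choose it disjoint from a shortest odd cycle.
\end{proof}

\section{Flexible subgraphs or dense beads}

Call a connected bipartite graph $S$ with $|S|\ge2$ \emph{flexible} if, for all distinct $u,v\in V(S)$, there is an integer $a$ such that $S$ has at least $k^{1.1k}$ paths from $u$ to $v$ of each of the lengths $a,a+2,\dots,a+2(k-1)$. In this section we find beads of large minimum degree in graphs with no flexible subgraph.

A \emph{spot} is a bipartite $b$-connected graph with at most $20k$ vertices. By Mader's theorem, in a graph containing no spot, every subgraph on at most $20k$ vertices has average degree less than $10b$.

\begin{lemma}\label{lem:paths}
Suppose $J$ contains no spot and $\delta(J)\ge100b$. For every vertex $w$ and every integer $\lambda\in[3k,6k]$, at least $k^{1.1k}$ paths of length $\lambda$ start at $w$.
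\end{lemma}

\begin{proof}
Obtain $\cl(X)$ from a vertex set $X$ by repeatedly adding a vertex with at least $10b$ neighbors in the current set. This operation is monotone in $X$. If $|X|\le10k$, then $|\cl(X)|\le2|X|$, since otherwise the first $|X|$ additions give $2|X|$ vertices spanning at least $10b|X|$ edges.

We grow a path from $w$, together with a set $X$, so that only the last vertex $x$ of the path lies outside $Z=\cl(X)$. Initially $X=\emptyset$. In each round choose a neighbor $y\notin Z$ of $x$. There are at least $90b$ choices.

The graph $J-Z-x$ has minimum degree at least $89b$, so each of its components has more than $20k$ vertices. It therefore has a path, possibly trivial, from $y$ to a vertex outside $\cl(X\cup\{x\})$. Append $xy$ and a shortest such path, chosen by a fixed rule, and add $x$ to $X$. The invariant is preserved.

After $i\le6k$ rounds the length is between $i$ and $2i$. Continue until it is at least $\lambda$, and truncate to length $\lambda$. Different choices in the first $\lfloor\lambda/2\rfloor$ rounds give different paths, and $(90b)^{\lfloor\lambda/2\rfloor}\ge k^{1.1k}$.
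\end{proof}

The next proof builds on the breadth-first layering argument of Bondy and Simonovits \cite{BS} and Verstra\"ete \cite{V}.

\begin{lemma}\label{lem:sparse}
A graph of minimum degree at least $d$ with no spot has a flexible subgraph.
\end{lemma}

\begin{proof}
Take a connected bipartite subgraph of average degree at least $d/2$, and a breadth-first tree in it. Two consecutive layers $L_i,L_{i+1}$ span average degree at least $d/4$, so they contain a $(d/20)$-connected subgraph $J$. Let $\Lambda=V(J)\cap L_i$, and let $T$ be the minimal subtree containing $\Lambda$, rooted at its top vertex. The root has at least two children, the leaves all have the same depth, and $V(T)\cap V(J)=\Lambda$ is the set of leaves. We show that $T\cup J$ is flexible.

Fix distinct vertices $u,v$ of $T\cup J$. For $x\in V(T)$, let $\Lambda_x$ be the set of leaves equal to or below $x$. For other $x$, let $\Lambda_x=\emptyset$. By symmetry assume that $u$ is not a descendant of $v$. If $\Lambda_u=\Lambda_v\ne\emptyset$, replace $u$ by its nearest ancestor with a larger set of leaves. The paths constructed below avoid the vertices passed on the way up, including the original $u$, so they extend back to it.

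Put $X_1=\Lambda_v$, $X_2=\Lambda_u\setminus\Lambda_v$ and $X_3=\Lambda\setminus(X_1\cup X_2)$. Let $T_1,T_2,T_3$ be the unions of the downward paths from $v$ to $X_1$, from $u$ to $X_2$, and from the root to $X_3$. These trees, some possibly empty, are pairwise disjoint. If $v\in V(T)$, go down $T_1$ from $v$ to a leaf $v'$; otherwise put $v'=v$. Define $u'$ in the same way using $T_2$. Then $u',v'$ are distinct vertices of $J$.

Some $X_j$ meets at least a third of the edges of $J$. Hence $J$ has a $(d/300)$-connected subgraph $J'$ with $V(J')\cap\Lambda\subseteq X_j$.

Suppose $j=1$. Then $v$ is not a leaf. Go from $u$ to $u'$, and then within $J$ until first meeting $J'$, at $w$ say. Follow any path $Q$ in $J'$ from $w$ to a vertex of $\Lambda$, and then go up $T_1$ to $v$. The length of this $u$--$v$ path exceeds that of $Q$ by a constant. The case $j=2$ is the same with $u$ and $v$ exchanged.

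Suppose $j=3$. Join $\{u',v'\}$ to $J'$ by two disjoint paths in $J$ that meet $J'$ only in their ends $u'',v''$. It suffices to find suitable $u''$--$v''$ paths in $J'\cup T_3$. Consider the minimal subtree of $T_3$ containing $(V(J')\cap\Lambda)\setminus\{u'',v''\}$. Let $A_1$ be its set of leaves under one child of its root, and let $A_2$ be its other leaves. Both sets are nonempty, and all $A_1$--$A_2$ paths in $T_3$ have the same length.

As $J'-\{u'',v''\}$ is connected, it contains a path $a_1pa_2$ with $a_1\in A_1$ and $a_2\in A_2$. Let $P$ be a shortest path from $\{u'',v''\}$ to $p$ in $J'-\{a_1,a_2\}$. Say it starts at $v''$. The graph $J''=J'-V(P)-\{a_1,a_2\}$ contains $u''$. Each of its vertices has at most three neighbors on $P$, so $\delta(J'')\ge d/300-5$.

Follow any nontrivial path $Q$ in $J''$ from $u''$ to a vertex of $\Lambda$, say in $A_h$. Continue through $T_3$ to $a_{3-h}$, then to $p$, and then along $P$ to $v''$. Again the length exceeds that of $Q$ by a constant.

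In every case, whether $Q$ ends in $\Lambda$ depends only on the parity of its length. Since $d/300-5\ge100b$, Lemma~\ref{lem:paths} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $t=\lceil k^{0.003}\rceil$. A $k^{0.1}$-connected graph with $3t+2$ disjoint spots has a flexible subgraph.
\end{lemma}

\begin{proof}
Arrange the spots as the vertices of an auxiliary graph consisting of two branch vertices joined by three paths, each with $t$ inner vertices. For every auxiliary edge choose a terminal in each of its two spots, with all terminals distinct. Temporarily turn every spot into a clique. By the theorem of Thomas and Wollan, the $3t+3$ terminal pairs are joined by disjoint paths, which we call links. We may take each link to be induced, so it meets each spot in at most two vertices.

Replace the temporary edges used by the links one at a time, each by a shortest path in its spot that avoids all other vertices of the links. While fewer than $b/2$ vertices of a spot are used, such a path exists and has length $O(k/b)$. So only $O(tk/b)=o(b)$ vertices of each spot are ever used. Delete the inner vertices of the links from the spots. Each spot becomes a bipartite bead of minimum degree at least $b/2$.

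Fix a $2$-coloring of the first branch bead. Each of the three chains propagates it to one of the two $2$-colorings of the second branch bead, so two chains agree. Together with the branch beads they form a bipartite ring $S$ of $2t+2$ beads.

Any two vertices $u,v$ of $S$ are joined by a path that crosses, from terminal to terminal, $t$ beads containing neither $u$ nor $v$. To see this, go the longer way around the ring. If $u,v$ are in the same bead, first join them to its two terminals by disjoint paths.

By Lemma~\ref{lem:join} and \eqref{eq:greedy}, each of these $t$ crossings can be given any length $\lambda\in[b/8,b/4]$ of the correct parity, in at least $\frac12(b/5)^{\lambda-g}\ge k^{\lambda/2}$ ways. The sum of these lengths takes at least $k$ consecutive values of one parity, since $tb\ge k^{1.001}$. Each value arises in at least $k^{tb/16}\ge k^{1.1k}$ ways.
\end{proof}

\begin{lemma}\label{lem:dense}
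Suppose $G$ has no flexible subgraph and $\delta(G)\ge\delta_0$, where $k/2\le\delta_0\le k$. Then $G$ contains a bead of minimum degree at least $\delta_0-6d$. If $G$ is $k^{0.1}$-connected and $|G|>k^{1.01}$, the bead can be chosen bipartite.
\end{lemma}

\begin{proof}
By the theorem of Penev, Thomass\'e and Trotignon, $G$ has a $k^{0.1}$-connected induced subgraph $H$ whose set $\partial$ of vertices with outside neighbors is a proper subset of size $O(k^{0.2})$. If $G$ is $k^{0.1}$-connected, take $H=G$. If $|H|\le k^{1.01}$, put $H_0=H-\partial$.

Otherwise let $X$ be the vertex set of a maximal family of disjoint spots in $H$. By Lemma~\ref{lem:ring}, $|X|=O(k^{1.003})$. By Lemma~\ref{lem:sparse}, $H-X$ has average degree at most $2d$. So there is a set $Y$ of $\lceil k^{1.005}\rceil$ vertices of $H-X$, outside $\partial$, each of degree at most $4d$ in $H-X$. The number of edges between $X$ and $Y$ is at least
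\[
(\delta_0-4d)|Y|\ge(\delta_0-5d)(|X|+|Y|).
\]
These edges contain a bipartite subgraph $H_0$ of minimum degree at least $\delta_0-5d$.

In both cases $|H_0|\le k^{1.01}$ and $\delta(H_0)\ge\delta_0-5d$. While the current graph has a separating set of fewer than $k^{0.98}$ vertices, delete that set and pass to a smallest component. The order at least halves each time, so the minimum degree drops by $O(k^{0.98}\log k)<d$ in total. The final graph is the required bead.
\end{proof}

\section{Large graphs have an exponential surplus}

\begin{proposition}\label{prop:main}
There is an absolute constant $c>0$ such that the following holds for large $k$. Let $G$ be $2$-connected with $|G|\ge1.01k+1$, and let every vertex except possibly one vertex $z$ have degree at least $k$. Let $1\le m\le k$ and $2\le\ell\le k+1$. If $\chi(G)>k$, or if $m=\ell=k$, then
\[
N_{m,\ell}(G)\ge e^{ck}(k+1)_\ell .
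\]
\end{proposition}

The proof occupies this section. Since $(k+1)!\le(0.37k)^k$, it always suffices to find $(0.4k)^k$ cycles of length $\ell$ modulo $m$.

Suppose $G$ has a flexible subgraph. Closing its paths with one of its edges gives $k^{1.1k}$ cycles in every class modulo $m$ that contains an even integer. This covers $m=\ell=k$. If $\chi(G)>k$, closing them with a twisted ear handles the other classes. So assume that $G$ has no flexible subgraph.

A \emph{core} is a bead in $G$ of minimum degree at least $k-7d$. If $G-z$ has a separating set of fewer than $k^{0.98}$ vertices, then Lemma~\ref{lem:dense}, applied to two of the resulting components, gives two disjoint cores. Otherwise either $G-z$ is itself a core, or Lemma~\ref{lem:dense} gives a bipartite core. Hence one of the following three cases occurs.

\subsection*{Case 1: there are two disjoint cores $F_1,F_2$, each with fewer than $1.01k$ vertices}

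Join the cores by two disjoint paths that meet $F_i$ only in their ends $x_i,y_i$. Each $F_i-\{x_i,y_i\}$ has minimum degree more than half its order, so it is not bipartite. By Lemma~\ref{lem:join}, for any $s_1,s_2\ge1$ we get $f_{s_1}(F_1)f_{s_2}(F_2)$ cycles whose length is $s_1+s_2$ plus a constant.

Choose $s\in[k-20d,2k-20d]$ giving the required residue, and write $s=s_1+s_2$ with $|s_1-s_2|\le1$. By \eqref{eq:greedy}, $f_{s_i}(F_i)\ge\frac12(k/2)^{k/2-11d}$. This gives $(k/2)^ke^{-o(k)}$ cycles, which is enough.

\subsection*{Case 2: there is a non-bipartite core $F$ with $n\ge1.01k$ vertices}

Put $\eta=10^{-5}$ and $\gamma=10^{-4}$.

\step{Case 2a: $n\le(2-\eta)k$.}
Let $k/200\le\lambda\le n$. By hypergeometric concentration, almost every $\lambda$-subset of $V(F)$ induces minimum degree at least $(1-o(1))k\lambda/n\ge\lambda/2$. The theorem of Cuckler and Kahn and Stirling's formula give
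\[
c_\lambda(F)\ge e^{-o(k)}\binom n\lambda\Bigl(\frac{k\lambda}{en}\Bigr)^{\lambda}
=e^{-o(k)}(n)_\lambda\Bigl(\frac kn\Bigr)^\lambda .
\]
If $\ell\ge k/200$, take $\lambda=\ell$. Since $k/n\le0.991$,
\[
\frac{(n)_\ell(k/n)^\ell}{(k+1)_\ell}\ge\prod_{i=0}^{\ell-1}\Bigl(1+\frac{0.009\,i-1}{k+1-i}\Bigr)=e^{\Omega(k)} .
\]
If $\ell<k/200$, take $\lambda\equiv\ell\pmod m$ in $[0.01k,1.01k]$. Then $c_\lambda(F)\ge e^{-o(k)}(k/e)^\lambda\ge k^{0.009k}$, whereas $(k+1)_\ell\le(k+1)^{0.005k}$.

\step{Case 2b: $n>(2-\eta)k$ and $\ell\le(1-2\eta)k$.}
Let $\lambda\le(2-2\eta)k$ be largest with $\lambda\equiv\ell\pmod m$. Then $\lambda\ge\ell+m$ and $\lambda>(2-2\eta)k-m$, so $\lambda\ge(1-\eta)k+\ell/2$. Put $s=\lambda-g-1$.

Given $R$ with $|R|\le k^{0.9}$, assign the vertices of $F-R$ independently and uniformly to $q=\lfloor k^{0.75}\rfloor$ classes. By Chernoff's bound, with probability at least $1/2$ every class has at least $(2-\eta-o(1))k/q$ vertices and induces minimum degree at least $(1-o(1))k/q$. Each class then contains at most two disjoint paths covering at least $s/q$ vertices: use one path if the class is connected, and paths in two components otherwise. Trimming gives an $s$-forest with at most $2q$ paths, each inside one class.

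A fixed $s$-forest with at most $2q$ paths has each path inside one class with probability at most $q^{2q-s}$. Hence, by Lemma~\ref{lem:join},
\[
c_\lambda(F)\ge f_s(F)\ge\tfrac12q^{s-2q}=k^{0.75\lambda-o(k)}\ge k^{\ell+0.1k}.
\]

\step{Case 2c: $n>(2-\eta)k$ and $\ell>(1-2\eta)k$.}
Put $s=\ell-g-1$, so that $c_\ell(F)\ge f_s(F)$.

Suppose first that $F-Z$ has a subgraph of minimum degree at least $3\gamma k$ whenever $|Z|\le k$. Given $R$, greedily choose a path on $h=\lfloor(1-\gamma)k\rfloor$ vertices in $F-R$. Then choose a path on $s-h\le\gamma k$ vertices in such a subgraph of what remains. This gives
\[
f_s(F)\ge\frac18(2\gamma k)^{s-h}\prod_{i=0}^{h-1}(k-8d-i)\ge e^{-o(k)}\,2^{s-h}(k+1)_\ell .
\]
This suffices, as $s-h\ge(\gamma-2\eta-o(1))k$.

Otherwise, for some $Z$ with $|Z|\le k$, the graph $F-Z$ has average degree at most $6\gamma k$. Let $Y$ consist of its $\lceil0.999k\rceil$ vertices of smallest degree. On average they have at least $(1-7\gamma)k$ neighbors in $Z$. So $|Z|\ge0.999k$, and at most $7\gamma k^2$ pairs between $Y$ and $Z$ are non-edges.

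Discard the vertices with at least $0.03k$ non-neighbors on the other side. There are at most $0.024k$ of them on each side, so a bipartite graph of minimum degree at least $0.945k$ remains. By \eqref{eq:greedy}, $f_s(F)\ge e^{-o(k)}(0.44k)^\ell$. This suffices, because
\[
(k+1)_\ell=\binom{k+1}{\ell}\ell!\le e^{0.001k}(0.37k)^\ell\le(0.4k)^\ell .
\]

\subsection*{Case 3: there is a bipartite core $F$}

Suppose first that $m$ is even. If $\ell$ is even, let $Q$ be an edge of $F$. If $\ell$ is odd, then $\chi(G)>k$, and we let $Q$ be a twisted ear of $F$. Choose $s\in[k-20d,2k-20d]$ so that $s+g$ plus the length of $Q$ is $\ell$ modulo $m$. Then $s+g$ has the parity of the paths in $F$ between the ends of $Q$. Lemma~\ref{lem:join} and \eqref{eq:greedy} give at least $\frac12(k/2)^{k-20d}$ cycles, which is enough.

From now on $m$ is odd.

\step{Claim. We are done if $G$ contains a bipartite bead $F_1$ with $\delta(F_1)\ge0.99k$ and a disjoint subgraph of minimum degree at least $0.9k$.}

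By Lemma~\ref{lem:dense}, there is a bead $F_2$ disjoint from $F_1$ with $\delta(F_2)\ge0.89k$. Join them as in Case 1, with ends $x_2,y_2$ in $F_2$. In Lemma~\ref{lem:join} we may use every $s_1\le1.9k$ of one parity. If $F_2-\{x_2,y_2\}$ is not bipartite, we use all $s_2\le0.8k$, and $s_1+s_2$ takes every value in $[1.2k,2.6k]$. If it is bipartite, we use all $s_2\le1.7k$ of one parity, and $s_1+s_2$ takes every value of one parity in $[1.2k,3.5k]$. As $m\le k$ is odd, every residue occurs in either case. All factors in \eqref{eq:greedy} are at least $0.03k$, so we get at least $\frac14(0.03k)^{1.2k}$ cycles. This proves the claim.

\medskip
Suppose $\chi(G)>k$. If $G[V(F)]$ is not bipartite, it is a core to which Case 2 applies. Otherwise $\chi(G-V(F))\ge k-1$, so $G-V(F)$ has a subgraph of minimum degree at least $k-2$, and the claim applies.

It remains to treat $m=\ell=k$ with $k$ odd. We do this in three steps.

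\step{Step 1: finding an almost complete bipartite graph.}
We seek a bipartite subgraph $K$ with both sides of size $\lceil0.999k\rceil$, in which each vertex has at most $0.001k$ non-neighbors on the other side. Put $\varepsilon=10^{-8}$. Any bipartite graph with sides of size at most $(1+\varepsilon)k$ and at least $(1-\varepsilon)k^2$ edges contains such a $K$. Indeed, it has at most $4\varepsilon k^2$ missing pairs, so at most $4\cdot10^{-5}k$ vertices on each side have too many non-neighbors.

Suppose $F$ contains no such $K$. We show that it has many $2k$-cycles. Let $A,B$ be its sides and let $|R|\le k^{0.9}$. There are at least $k^{1.7k}$ paths $P_0$ on $2\lceil0.9k\rceil$ vertices in $F-R$. We show that each lies in a union of at most three disjoint paths of $F-R$ with at least $2k$ vertices.

Extend $P_0$ greedily at one end to a path $P$ on $2\lfloor k-9d\rfloor$ vertices. Let $A',B'$ be the parts of $A,B$ outside $R\cup V(P)$, with $|A'|\le|B'|$ say. If $F[A'\cup B']$ has a path on at least $20d$ vertices, add it to $P$. Otherwise $F[A'\cup B']$ has at most $40d|B'|$ edges.

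We have $|A'|>\varepsilon k$, since otherwise $A$ and any $\lceil k-7d\rceil$ vertices of $B$ yield $K$. We also have $|B'|<k$, since otherwise $A\cap V(P)$ and the $k$ vertices of $B'$ with fewest neighbors in $A'$ yield $K$. So there are $o(k^2)$ edges between $A'$ and $B'$. By the minimum degree of $F$, all but $o(k^2)$ pairs between $A'$ and $B\cap V(P)$, and between $B'$ and $A\cap V(P)$, are edges.

Remove the last $2\lceil\varepsilon k\rceil$ vertices from $P$. The removed vertices of $B$, together with $A'$, contain a path on $(2\varepsilon-o(1))k$ vertices. So do the removed vertices of $A$ together with $B'$. The three paths have $(2+2\varepsilon-o(1))k$ vertices in total, as required.

Trim the paths to $s=2k-g-1$ vertices, keeping $P_0$. Each $s$-forest contains at most $2k$ paths $P_0$. Thus $c_{2k}(F)\ge f_s(F)\ge k^{1.7k}/(2k)$, and we are done. We may therefore assume that $K$ exists. It is a bipartite bead with $\delta(K)\ge0.998k$.

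\step{Step 2: enlarging both sides to size $k$.}
Let $V_0=V(K)$. For $i=1,2$, obtain $V_i$ from $V_{i-1}$ by adding all vertices with at least $0.04k$ neighbors in $V_{i-1}$. Extend the two sides of $K$ to $V_1$ and then to $V_2$, so that each vertex of $V_i\setminus V_{i-1}$ has at least $0.02k$ neighbors in $V_{i-1}$ on the opposite side. Write $A_i,B_i$ for the sides of $V_i$.

Suppose an edge of $G$ joins two vertices on the same side of $V_2$. Extending both its ends to $V_0$ through such opposite neighbors gives a twisted ear of $K$ of length at most $5$. Since $k$ is odd, Lemma~\ref{lem:join} and \eqref{eq:greedy} give at least $\frac12(0.48k)^{k-g-5}$ cycles of length $k$, and we are done. So assume that $A_2$ and $B_2$ are independent.

Suppose $|A_2|<k$, and let $W=V(G)\setminus(A_2\cup B_1\cup\{z\})$. A vertex of $W$ has fewer than $0.04k$ neighbors in $A_0$, as it is not in $B_1$. It has fewer than $0.04k$ neighbors in $B_1$, as it is not in $A_2$. Also $|A_2\setminus A_0|\le0.001k$. So if $W\ne\emptyset$, then $\delta(G[W])\ge0.9k$, and the claim applies with $F_1=K$.

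If $W=\emptyset$, then every vertex of $B_0\setminus\{z\}$ has at least $k$ neighbors, all in $A_2\cup\{z\}$. Hence $z\notin A_2$, and $z$ is adjacent to all these vertices. But then $z\in A_1$, a contradiction. So we may assume $|A_2|\ge k$, and by symmetry $|B_2|\ge k$.

\step{Step 3: counting $2k$-cycles.}
Choose $k-|A_0|$ vertices of $A_2\setminus A_0$ and $k-|B_0|$ vertices of $B_2\setminus B_0$, at most $0.002k$ in all. Greedily put them on disjoint paths, one for each chosen vertex, each with at most five vertices and both ends in $K$. This is possible because at most $0.01k$ vertices are used. Let $L$ be the union of these paths.

From $V(K)\cup V(L)$ delete vertices outside $L$ until each side has exactly $k$ vertices. Let $J$ be the induced bipartite graph. At most $0.006k$ of its vertices lie outside $K$, and these are inner vertices of paths of $L$. Every other vertex has at most $0.007k$ non-neighbors on the opposite side.

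There are at least $\frac12(0.3k)^{\lfloor1.2k\rfloor}$ paths $P$ on $\lfloor1.2k\rfloor$ vertices in $J-V(L)$. We show that each lies on a Hamilton cycle of $J$. The complete bipartite graph on the same sides has a Hamilton cycle containing $L\cup P$: extend each path of odd order by an unused vertex, match the remaining vertices, and concatenate. Among such cycles choose $a_1b_1a_2b_2\dots a_kb_k$ with the fewest non-edges of $J$.

Suppose it has a non-edge, say $a_1b_1$. Both ends lie in $K$, so for at least $0.98k$ indices $j$ both $a_1b_j$ and $b_1a_{j+1}$ are edges of $J$. At most $0.61k$ of the pairs $b_ja_{j+1}$ are edges of $L\cup P$. So for some $j$ we can replace $a_1b_1$ and $b_ja_{j+1}$ by $a_1b_j$ and $b_1a_{j+1}$, keeping $L\cup P$ and reducing the number of non-edges. This is a contradiction.

A $2k$-cycle contains at most $2k$ paths $P$, so $c_{2k}(G)\ge k^{1.1k}$. This completes the proof of Proposition~\ref{prop:main}. \qed

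\section{Small graphs and the proofs of the main results}

\begin{lemma}\label{lem:switch}
Let $J$ have $s\in\{k-1,k\}$ vertices. Suppose its complement has $\mu$ edges and maximum degree at most $0.1k$. Then $J$ has at least $\frac12(s-1)!\,e^{-3\mu/k}$ Hamilton cycles, and any two vertices are joined by at least $(s-2)!\,e^{-3\mu/k}$ Hamilton paths.
\end{lemma}

\begin{proof}
Start with $K_s$ and delete the non-edges of $J$ one at a time. For the second assertion, protect the edge between the two given vertices from deletion, and count only Hamilton cycles through it.

Suppose $xy$ is about to be deleted. Orient a counted cycle through $xy$ from $x$ to $y$. It has at least $s-4-0.2k\ge2k/3$ unprotected arcs $uu'$, disjoint from $xy$, for which $xu$ and $yu'$ are edges. Replacing $xy,uu'$ by $xu,yu'$ gives a counted cycle avoiding $xy$. Each such cycle arises at most twice, because $u,u'$ are the successors of $x,y$ in one of its two orientations. So the deletion retains a fraction at least $1/(1+3/k)\ge e^{-3/k}$ of the counted cycles.
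\end{proof}

Let $H$ have $k+j$ vertices, where $1\le j\le0.02k$, and let $\delta(H)\ge k-1$. Applying Lemma~\ref{lem:switch} to each $k$-subset, with $\mu\le kj/2$, gives
\begin{equation}\label{eq:small}
c_k(H)\ge\binom{k+j}{j}e^{-3j/2}\,\frac{(k-1)!}{2}.
\end{equation}
The right side increases with $j$ in this range. For fixed $j$ it is $\Omega_j(k^{j-1}M_k)$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Part (b) follows from Proposition~\ref{prop:main} if $|G|\ge1.01k+1$, and from \eqref{eq:small} otherwise. With $j=2$ it proves (a) for $2$-connected graphs, since $|G|=k+1$ forces $G=K_{k+1}$.

If $G$ is not $2$-connected, it has at least two blocks that each contain at most one cut vertex. Such a block $B$ is $2$-connected, and all its vertices except possibly one vertex $z$ have degree at least $k$ in $B$. It suffices to show that $N_{k,0}(B)>M_k/2$.

If $|B|=k+1$, then $B$ is complete. If $|B|\ge k+3$, apply Proposition~\ref{prop:main} to $B$, or \eqref{eq:small} to $B-z$. So let $|B|=k+2$. Then $B-z$ is $K_{k+1}$ minus a matching whose vertices are all adjacent to $z$.

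If $\deg_B(z)\le k/5$, the matching has at most $k/10$ edges, and Lemma~\ref{lem:switch} gives $c_k(B-z)\ge e^{-0.3}M_k>M_k/2$. Otherwise choose two neighbors of $z$, then $k-3$ further vertices of $B-z$, and then a Hamilton path on these $k-1$ vertices between the two neighbors. The number of $k$-cycles through $z$ is at least
\[
\binom{\deg_B(z)}2\binom{k-1}{2}(k-3)!\,e^{-3/2}=\Omega(kM_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
It suffices to prove the strict inequality for $(k+1)$-critical $G\ne K_{k+1}$. Such a graph is $2$-connected with $\delta(G)\ge k$.

Suppose $|G|\ge1.01k+1$. Let $\ell$ be the largest integer in $[2,k+1]$ congruent to $r$ modulo $m$. Then $N_{m,r}(K_{k+1})\le k\,(k+1)_\ell$, and Proposition~\ref{prop:main} applies.

Now let $|G|<1.01k+1$. The graph $G$ is the join of critical graphs with connected complements. Write $G=K_a\vee G'$, where $G'$ is the join of the factors with more than one vertex, and put $q=\chi(G')$ and $n'=|G'|$. Then $a+q=k+1$ and $\delta(G')\ge q-1$. Each factor of $G'$ has chromatic number at least $3$, so Gallai's theorem gives
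\begin{equation}\label{eq:gallai}
|G|-k-1=n'-q\ge2q/3\ge2 .
\end{equation}
In particular $q\le0.015k$, and so $a\ge q$.

We show that $c_\ell(G)>c_\ell(K_{k+1})$ for $3\le\ell\le k+1$. Compare the labeled embeddings of $C_\ell$ in $K_a\vee G'$ and in $K_a\vee K_q=K_{k+1}$, classified by the set $I$ of vertices mapped outside $K_a$. The class $I=\emptyset$ contributes equally to both.

If $0<|I|<\ell$, then $I$ induces a union of paths. Embedding these greedily gives at least $n'(q-1)_{|I|-1}(a)_{\ell-|I|}$ embeddings in $G$, against exactly $q(q-1)_{|I|-1}(a)_{\ell-|I|}$ in $K_{k+1}$.

The class $|I|=\ell$ contributes $(q)_\ell$ for $K_{k+1}$. If $\ell>q$, this is zero, and the classes with $|I|=q$ give $G$ a strict surplus. If $\ell\le q$, the classes with $|I|=\ell-1$ give $G$ a surplus of at least
\[
\ell a(n'-q)(q-1)_{\ell-2}\ge2q^2(q-1)_{\ell-2}>(q)_\ell .
\]
This proves the comparison.

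Finally, $|G|\ge k+3$ by \eqref{eq:gallai}, and any $k+2$ vertices of $G$ span a cycle by Dirac's theorem. So $c_\ell(G)>c_\ell(K_{k+1})$ for all $\ell\in[3,k+2]$. This interval meets every class modulo $m$ and contains all cycle lengths of $K_{k+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
The graph $K_{k-2}\vee C_5$ is $K_{k+3}$ minus five edges. Its number of $k$-cycles is therefore
\[
\bigl(1-O(1/k)\bigr)\binom{k+3}{3}\frac{(k-1)!}{2}=(1/6+o(1))k^2M_k .
\]
Let $H$ be a $(k+1)$-critical subgraph of $G$. It is not complete. If $|H|\ge k+4$, then Theorem~\ref{thm:degree}(b) gives $N_{k,0}(H)=\Omega(k^3M_k)$. Otherwise \eqref{eq:gallai}, applied to $H$, forces $q=3$ and $n'=5$, so $H=K_{k-2}\vee C_5$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BS} J.~A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974).
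\bibitem{BMMN} R.~C. Brewster, S. McGuinness, B. Moore and J.~A. Noel, A dichotomy theorem for circular colouring reconfiguration, \emph{Theoret. Comput. Sci.} 639 (2016).
\bibitem{CMZ} Z. Chen, J. Ma and W. Zang, Coloring digraphs with forbidden cycles, \emph{J. Combin. Theory Ser. B} 115 (2015).
\bibitem{CS} I. Choi and K. Sieniawski, The minimum number of cycles of length $0$ modulo $k$ in graphs with no proper $k$-coloring, arXiv:2611.13580.
\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.
\bibitem{Gallai} T. Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963).
\bibitem{KLSS} J. Kim, H. Liu, M. Sharifzadeh and K. Staden, Proof of Koml\'os's conjecture on Hamiltonian subsets, arXiv:1701.06784.
\bibitem{KP} S. Kim and M.~E. Picollelli, 4-chromatic graphs have at least 4 cycles of length $0 \bmod 3$, arXiv:2312.05945.
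\bibitem{LMZ} Y. Luo, J. Ma and Z. Zhao, Dean's conjecture and cycles modulo $k$, arXiv:2601.13552.
\bibitem{Mader} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972).
\bibitem{MW} B. Moore and D.~B. West, Cycles in color-critical graphs, arXiv:1912.03754.
\bibitem{PTT} I. Penev, S. Thomass\'e and N. Trotignon, Isolating highly connected induced subgraphs, arXiv:1406.1671.
\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005).
\bibitem{V} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000).
\end{thebibliography}

\end{document}
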